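\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\weak}{\Rightarrow}
\newcommand{\weakspace}{\mathcal P([0,\infty))}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\err}{err}
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\title{A dimension-free Sanov theorem for Lorentz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

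\begin{document}
\maketitle

\begin{abstract}
We prove upper and lower large deviation bounds for the empirical measure of a uniform random point in a Lorentz ball $B_{q,p}^n$, $0<p,q\le\infty$. They apply to every event, and their error term does not depend on the dimension. Up to an arbitrarily small fixed relative change of the ordered coordinates, an event with entropy deficit $I$ has probability $\exp\{-I+O(\sqrt{1+I})\}$. The square root is optimal in both bounds, and the statement fails for general $1$-symmetric convex bodies. The result implies the large deviation principle of Matzberger and Prochno, which concerns $1<p<q<\infty$ and the weak topology and has an error $o(n)$. It also covers events that this principle cannot detect. We obtain a joint large deviation principle for the empirical measure and a second Lorentz norm, upper tails of Lorentz norms with exact constants at speeds below $n$, and the rate at which intersection volumes tend to one above the Schechtman--Schmuckenschl\"ager threshold. The proof combines a method of types on a logarithmic grid with an exchange inequality that confines all errors to the coordinates that deviate.
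\end{abstract}

\tableofcontents

\section{Introduction and main results}

The coordinates of a uniform random point in a high-dimensional symmetric ball often resemble a sample from a law of maximal entropy. Sanov-type theorems measure the volume of the set of points for which this resemblance fails. For $\ell_p^n$-spheres such a theorem is due to Kim and Ramanan \cite{KR2018}, and it rests on the representation by independent variables from \cite{RR1991,SZ1990}. Analogues were found by Kabluchko, Prochno and Th\"ale \cite{KPT2020} for Schatten balls and by Fr\"uhwirth and Prochno \cite{FP2024} for Orlicz balls.

In a Lorentz ball, the weight of a coordinate depends on its rank. Write $x^*$ for the decreasing rearrangement of $(|x_i|)_{i=1}^n$ and, for $0<p,q\le\infty$, put
\[
 \|x\|_{q,p}:=\bigl\|(i^{1/q-1/p}x_i^*)_{i=1}^n\bigr\|_{\ell_p},
 \qquad B_{q,p}^n:=\{x\in\R^n:\|x\|_{q,p}\le1\}.
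\]
Dole\v{z}alov\'a and Vyb\'iral \cite{DV2020} showed that the volume radius of $B_{q,p}^n$, understood as $\vol_n(B_{q,p}^n)^{1/n}$, has order $n^{-1/q}$ for $q<\infty$. Kabluchko, Prochno and Sonnleitner \cite{KPS2025} described the uniform distribution for $p=1$ through the spacings $x_i^*-x_{i+1}^*$ and found the limit of the empirical measure. The work closest to ours is that of Matzberger and Prochno \cite{MP2026}. For $1<p<q<\infty$ they proved a large deviation principle (LDP) for the empirical measure in the weak topology, with speed $n$ and an entropy deficit as rate function. They also characterized the limiting law, located the threshold of Schechtman--Schmuckenschl\"ager type \cite{SS1991} for the intersection of two Lorentz balls, and found the decay rate of the intersection volume below it.

A principle of this kind has two limitations. It determines logarithmic probabilities only up to $o(n)$, and it cannot see what happens to $o(n)$ of the coordinates. Many geometric questions are affected by both. For instance, on an $\ell_p^n$-ball the upper tail of the $\ell_r^n$-norm, $r>p$, is caused by a single coordinate and has speed $n^{p/r}$ \cite{SZ1990}. Its rate function was obtained in \cite{KPT2019} by a separate argument for sums of independent stretched exponential variables. Even for independent samples, the topology in Sanov's theorem can be strengthened to a Wasserstein topology only under strong moment conditions \cite{WWW2010}.

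We show that, for Lorentz balls, both limitations disappear if the entropy deficit is evaluated in dimension $n$ instead of in the limit. The resulting bounds are uniform in $n$, and they hold in a metric for which every $1$-symmetric norm is continuous, again uniformly in $n$. Large deviations at all speeds are thereby reduced to one deterministic variational problem.

\subsection{Main results}

The empirical measure $L_x:=n^{-1}\sum_{i=1}^n\delta_{|x_i|}$ carries the same information as $x^*$, so we work on
\[
 \Omega_n:=\{x\in\R^n:x_1>\dots>x_n>0\},\qquad
 d(x,y):=\max_{1\le i\le n}|\log(x_i/y_i)|.
\]
For $A\subseteq\Omega_n$, let $A^{+\eps}$ be the set of points whose closed $d$-ball of radius $\eps$ meets $A$. Let $A^{-\eps}$ be the set of points for which this ball is contained in $A$. With $x_{n+1}:=0$, define
\[
 S(x):=\sum_{i=1}^n\log(x_i-x_{i+1}),\qquad x\in\Omega_n.
\]
This is the functional used in maximum spacing estimation \cite{CA1983,Ranneby1984}. The histogram $\widetilde L_x$, which spreads mass $1/n$ uniformly over each interval $[x_{i+1},x_i]$, has differential entropy $S(x)/n+\log n$. For a ball $B\subseteq\R^n$, the entropy deficit in dimension $n$ is
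\begin{equation}\label{eq:rate}
 I_n(x):=\begin{cases}\max_{B\cap\Omega_n}S-S(x)&:\,x\in B,\\ +\infty&:\,x\notin B,\end{cases}
 \qquad I_n(A):=\inf_{x\in A}I_n(x).
\end{equation}
Besides $B_{q,p}^n$, we admit the weighted Lorentz balls
\begin{equation}\label{eq:weighted}
 \Bigl\{x\in\R^n:\sum_{i=1}^nw_i(x_i^*)^p\le1\Bigr\},\qquad
 w_1>0,\quad 0\le iw_{i+1}\le\kappa(w_1+\dots+w_i),
\end{equation}
where $0<p<\infty$ and $\kappa\ge1$. Every nonincreasing weight sequence is admissible with $\kappa=1$.

\begin{thmalpha}[Dimension-free large deviations]\label{thm:main}
Let $X$ be uniformly distributed on $B$, where $B=B_{q,p}^n$ with $0<p,q\le\infty$, or $B$ is of the form \eqref{eq:weighted}. For every $\eps\in(0,1]$ and every Borel set $A\subseteq\Omega_n$,
\begin{equation}\label{eq:main}
 -I_n(A^{-\eps})-C\sqrt{1+I_n(A^{-\eps})}
 \le\log\PP(X^*\in A)
 \le-I_n(A^{+\eps})+C\sqrt{1+I_n(A^{+\eps})}.
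\end{equation}
The constant $C$ depends only on $\eps$, on $p$, and on $q$ or $\kappa$, respectively. A bound in which $I_n$ is infinite is read as $-\infty$.
\end{thmalpha}

For example, let $T:\Omega_n\to(0,\infty)$ be coordinatewise nondecreasing and homogeneous of degree one, as is every $1$-symmetric norm. Put $\Lambda_n(t):=I_n(\{T>t\})$. Since $|\log T(x)-\log T(y)|\le d(x,y)$, we obtain
\begin{equation}\label{eq:anynorm}
 -(1+\eps)\Lambda_n(e^\eps t)-C\le\log\PP(T(X^*)>t)\le-(1-\eps)\Lambda_n(e^{-\eps}t)+C
\end{equation}
for $0<\eps<1$, with $C$ independent of $n$, $t$ and $T$.

It is natural to ask for a smaller error term in \eqref{eq:main}, or for the same statement for all $1$-symmetric convex bodies. Neither is possible.

\begin{proposition}[Optimality]\label{prop:optimal}
The following hold for all sufficiently large $n$.
\begin{enumerate}
\item Fix $0<p,q\le\infty$ and $0<\eps\le1/5$, and let $B=B_{q,p}^n$. There are Borel sets $A_1,A_2$ such that $I_n(A_1^{-\eps})$ and $I_n(A_2^{+\eps})$ are $O(n^2)$ and
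\[
 \log\PP(X^*\in A_1)\le-I_n(A_1^{-\eps})-\tfrac n2,\qquad
 \log\PP(X^*\in A_2)\ge-I_n(A_2^{+\eps})+\tfrac n2.
\]
Thus neither square root in \eqref{eq:main} can be replaced by a function of smaller order.
\item There is a $1$-symmetric convex body $B'\subseteq\R^n$ with the following property. If $X$ is uniform on $B'$ and $\bar x$ maximizes $S$ on $B'\cap\Omega_n$, then
$\PP(d(X^*,\bar x)\le10^{-4})\le\exp(-n^{1/8})$.
\end{enumerate}
\end{proposition}

We next describe what Theorem~\ref{thm:main} gives at speed $n$. For $\mu\in\weakspace$, let $f_\mu(u):=\inf\{x\ge0:\mu((x,\infty))\le u\}$, $0<u<1$, be the decreasing quantile. For $r<\infty$, put
\[
 \|\mu\|_{r,s}:=\bigl\|u^{1/r-1/s}f_\mu(u)\bigr\|_{L^s(0,1)}.
\]
Let $h(\mu)$ be the differential entropy, with $h(\mu)=-\infty$ if $\mu$ has no density. As in \cite{MP2026}, set
\[
 D_n:=n^{1/q}B_{q,p}^n,\qquad K:=\{\mu:\|\mu\|_{q,p}\le1\},\qquad h^*:=\sup_{K}h.
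\]
For a second pair of indices $(r,s)$ we write
\[
 N_n:=\max_{x\in B_{q,p}^n}\|x\|_{r,s},\qquad N_\infty:=\sup_nN_n,\qquad a\oplus b:=(a^s+b^s)^{1/s},
\]
where $a\oplus b=\max\{a,b\}$ if $s=\infty$.

\begin{thmalpha}[Large deviations at speed $n$]\label{thm:ldp}
Let $0<q<\infty$ and $0<p\le\infty$, and let $X^{(n)}$ be uniform on $D_n$.
\begin{enumerate}
\item The value $h^*$ is finite and is attained at a unique $\mu_*\in K$. The measures $L_{X^{(n)}}$ satisfy an LDP in the weak topology with speed $n$. Its good rate function equals $h^*-h$ on $K$ and $+\infty$ elsewhere. Moreover, $\vol_n(D_n)^{1/n}\to c_{q,p}:=2e^{h^*}$.
\item Let $p<\infty$, $0<r<\infty$ and $0<s\le\infty$. The pairs $(L_{X^{(n)}},n^{-1/r}\|X^{(n)}\|_{r,s})$ satisfy an LDP on $\weakspace\times[0,\infty]$ with speed $n$. Its good rate function equals $h^*-h(\mu)$ on
\[
 \mathcal K:=\{(\mu,t):\mu\in K,\ \|\mu\|_{r,s}\le t\le t^+(\mu)\}
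\]
and $+\infty$ elsewhere, where
\[
 t^+(\mu):=\begin{cases}
 \|\mu\|_{r,s}&:\,r<q,\\
 \|\mu\|_{r,s}\oplus N_\infty(1-\|\mu\|_{q,p}^p)^{1/p}&:\,r=q,\ s\ge p,\\
 \infty&:\,\text{otherwise}.\end{cases}
\]
\end{enumerate}
\end{thmalpha}

For $1<p<q<\infty$, the LDP and the volume limit in (i) form the first main theorem of \cite{MP2026}, where uniqueness of $\mu_*$ is proved as well. In the last case of (ii), raising the norm costs nothing at speed $n$. Our third theorem finds the true cost in this case.

\begin{thmalpha}[Upper tails of Lorentz norms]\label{thm:tails}
Let $0<p,q<\infty$ and $0<r,s\le\infty$. Suppose that $r>q$, or that $r=q$ and $s<p$. Let $m_n$ be the $\|\cdot\|_{r,s}$-norm of the unique maximizer of $S$ on $B_{q,p}^n\cap\Omega_n$. Let $(1+\eps)m_n\le t_n\le(1-\eps)N_n$ for a fixed $\eps>0$, and define $\theta_n>0$ by
\[
 m_n\oplus N_n\theta_n=t_n\quad\text{if }(r,s)\ne(\infty,\infty),
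 \qquad m_n^p+\theta_n^p=t_n^p\quad\text{if }r=s=\infty.
\]
If $n\theta_n^p\to\infty$, however slowly, and $X$ is uniform on $B_{q,p}^n$, then
\[
 \log\PP(\|X\|_{r,s}>t_n)\sim\frac np\log(1-\theta_n^p).
\]
\end{thmalpha}

Let $\widehat B_{q,p}^n$ denote the dilate of $B_{q,p}^n$ of volume one.

\begin{cor}[Intersection volumes and the largest coordinate]\label{cor:intersections}
Let $0<p,q<\infty$.
\begin{enumerate}
\item Let $0<r,s<\infty$ and $1/r>1/q-1/p$. Then $m:=\|\mu_*\|_{r,s}$ is finite. For every $t>\tau:=m\,c_{r,s}/c_{q,p}$,
\[
 \log\vol_n\bigl(\widehat B_{q,p}^n\setminus t\widehat B_{r,s}^n\bigr)
 \sim-\frac{m^p}{p}\bigl((t/\tau)^s-1\bigr)^{p/s}\cdot
 \begin{cases}N_\infty^{-p}\,n^{1-p/q+p/r}&:\,r>q,\\ n(\log n)^{1-p/s}&:\,r=q,\ s<p.\end{cases}
\]
\item Let $p<q$ and let $X^{(n)}$ be uniform on $D_n$. The right endpoint $r_{p,q}$ of the support of $\mu_*$ is finite, and for every $t>r_{p,q}$,
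\[
 \log\PP(\|X^{(n)}\|_\infty>t)\sim-\frac{t^p-r_{p,q}^p}{p}\,n^{1-p/q}.
\]
\end{enumerate}
\end{cor}

The number $\tau$ is the threshold from \cite{MP2026}, where the rate is determined for $t<\tau$. For $1\le p=q<r=s$, part (i) gives the speed and the upper-tail rate found in \cite{KPT2019}. Since $\eps$ is fixed, Theorem~\ref{thm:main} does not resolve Gaussian fluctuations, and we make no claim about $t=\tau$.

\subsection{Outline of the proofs}

After a radial randomization, the ordered coordinates form a Markov chain whose rate function is convex in logarithmic coordinates. Call $\min\{i,n+1-i\}$ the depth of the rank $i$. We first show that a relative deviation of size $\eps$ at depth $m$ costs at least $c\eps^2m$. We then condition on the coordinates of depth greater than $m$ and apply the classical method of types \cite[Section~2.1]{DZ1998} to the others. On a logarithmic grid of mesh $\eta$, types are encoded by pairs of integer partitions. At level $I$ this produces an error $O(\eta m)+O_\eta(\sqrt{1+I})$.

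The conditioning changes the rate function, and the error $\eta m$ is not yet dimension-free. An exchange inequality deals with both points. It shows that moving a configuration by $\eps$ towards the entropy maximizer removes the effect of the conditioning and, in addition, saves $c\eps^2m$, where $m$ is the largest depth at which the configuration deviates. This saving absorbs $\eta m$.

Section~\ref{sec:variational} studies the rate function and Section~\ref{sec:types} contains the counting argument. Theorem~\ref{thm:main} is proved in Section~\ref{sec:localization} and Proposition~\ref{prop:optimal} in Section~\ref{sec:optimal}. Sections~\ref{sec:ldp} and~\ref{sec:tails} derive the remaining results.

\section{Spacings, rigidity and exchange}\label{sec:variational}

The letters $c,C$ stand for positive constants that depend only on the Lorentz indices or on $\kappa$. Further dependence is shown by subscripts. We write
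\[
 \psi(t):=t-1-\log t,\qquad\omega(t):=\min\{t^2,|t|\}.
\]

\subsection{The unconstrained problem}

Let first $p<\infty$. With $\alpha:=p/q$, the weights $w_i=i^{\alpha-1}$ satisfy \eqref{eq:weighted} for $\kappa=\max\{1,\alpha2^{\alpha-1}\}$, so it suffices to treat weighted balls. For $W_i:=w_1+\dots+w_i$ we have $W_{i+1}\le(1+\kappa/i)W_i\le(1+1/i)^\kappa W_i$, and therefore
\begin{equation}\label{eq:doubling}
 W_j\le(j/i)^\kappa W_i\quad(i\le j),\qquad W_{j+k}-W_j\le\kappa\frac kjW_{j+k}.
\end{equation}
Theorem~\ref{thm:main} is invariant under dilations of $B$. We take $B$ to be the unit ball of
\[
 |x|:=\Bigl(\frac1n\sum_{i=1}^nw_i(x_i^*)^p\Bigr)^{1/p},
 \qquad\text{and put}\qquad H(y):=\frac np|y|^p,\quad y\in\Omega_n.
\]
For $p=\infty$ we keep $B=B_{q,\infty}^n$. We set $H(y):=0$ if $y_i\le b_i:=i^{-1/q}$ for all $i$, and $H(y):=\infty$ otherwise.

In both cases let $Y$ have density proportional to $e^{-H}$ on $\Omega_n$, and put
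\[
 J:=H-S-\min_{\Omega_n}(H-S).
\]
The sublevel sets of $H-S$ are compact subsets of $\Omega_n$. Indeed, $S(y)\le n\log y_1$ shows that $y_1$ is bounded on such a set, and then the spacings are bounded away from zero. Let $\bar y$ be a minimizer. For $p=\infty$ we have $J=I_n$ and $Y\stackrel d=X^*$. For $p<\infty$, the relation $S(ty)=S(y)+n\log t$ gives
\begin{equation}\label{eq:polar}
 J(y)=I_n(y/|y|)+\frac np\psi(|y|^p),\qquad
 I_n(x)=I_n(x/|x|)-n\log|x|\quad(x\in B).
\end{equation}
So in both cases $\bar y$ maximizes $S$ on $B\cap\Omega_n$, and $J\le I_n$.

Define $\lambda_0:=0$ and, for $1\le j\le n$,
\[
 \lambda_j:=\frac{\bar y_{j+1}}{\bar y_j-\bar y_{j+1}},\qquad
 a_j:=\bar y_j\,\partial_jS(\bar y)=1+\lambda_j-\lambda_{j-1},\qquad
 \sigma_j:=\sum_{i\le j}a_i=j+\lambda_j.
\]
Varying one coordinate shows that $a_j=w_j\bar y_j^p$ if $p<\infty$. If $p=\infty$, it shows that $a_j\ge0$, and that $a_j=0$ unless $\bar y_j=b_j$. In particular, $j\le\sigma_j\le\sigma_n=n$.

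\begin{lemma}\label{lem:lambda}
For $1\le j<n$ we have $\lambda_j\ge c\,\sigma_j(n-j)/n$.
\end{lemma}

\begin{proof}
Let $k:=\min\{j,n-j\}$. It suffices to prove $\lambda_j\ge ck$. For $j\le n/2$ this gives $\sigma_j=j+\lambda_j\le C\lambda_j$, and for $j>n/2$ we use $\sigma_j\le n$. We may assume $\lambda_j\le k/2$, so that $\sigma_j\le2j$ and $\sigma_{j+k}-\sigma_j\ge k/2$.

Put $i:=\lceil j/2\rceil$. Since all $a_l$ are nonnegative, $\lambda_{j-l}\le\lambda_j+l$. Hence
\begin{equation}\label{eq:drop}
 \frac{\bar y_i}{\bar y_{j+1}}=\prod_{l=0}^{j-i}\Bigl(1+\frac1{\lambda_{j-l}}\Bigr)
 \ge\frac{\lambda_j+j-i+1}{\lambda_j}\ge\frac j{2\lambda_j}.
\end{equation}
It remains to bound the left-hand side by a constant. Note that $j+k\le4i$. If $p<\infty$, then \eqref{eq:doubling} and $\bar y_i^pW_i\le\sigma_j\le2j$ give
\[
 \frac k2\le\bar y_{j+1}^p(W_{j+k}-W_j)\le C\frac kj\,\bar y_{j+1}^pW_i\le2Ck\Bigl(\frac{\bar y_{j+1}}{\bar y_i}\Bigr)^p.
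\]
If $p=\infty$, then $a_l>0$ for some $l\in(j,j+k]$, and
$\bar y_{j+1}\ge\bar y_l=b_l\ge4^{-1/q}b_i\ge4^{-1/q}\bar y_i$.
\end{proof}

\subsection{The cost of moving one coordinate}

For $y\in\Omega_n$, put $u_i:=\log(y_i/\bar y_i)$ and $u_j':=u_j-u_{j+1}$. For $j<n$,
\[
 \frac{y_j-y_{j+1}}{\bar y_j-\bar y_{j+1}}=e^{u_j}\bigl(1+\lambda_j(1-e^{-u_j'})\bigr)\le e^{u_j}(1+\lambda_ju_j').
\]
Summation by parts gives $\sum_iu_i=\sum_ia_iu_i-\sum_{j<n}\lambda_ju_j'$. Consequently,
\begin{equation}\label{eq:bregman}
 J(y)\ge\sum_{j<n}\psi(1+\lambda_ju_j')+
 \begin{cases}\frac1p\sum_ia_i\psi(e^{pu_i})&:\,p<\infty,\\[1mm] \sum_ia_i|u_i|&:\,p=\infty.\end{cases}
\end{equation}
For an integer $m\ge0$, we call $\{i:m<i\le n-m\}$ the \emph{$m$-core} and define
\[
 \delta_m(y):=\max_{m<i\le n-m}|\log(y_i/\bar y_i)|,\qquad\max\varnothing:=0.
\]

\begin{lemma}[Rigidity]\label{lem:rigidity}
For all $y\in\Omega_n$ and $1\le i\le n$,
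\[
 J(y)\ge c\min\{\sigma_i,n+1-i\}\,\omega\bigl(\log(y_i/\bar y_i)\bigr).
\]
In particular, $\bar y$ is unique and $J(y)\ge c(m+1)\,\omega(\delta_m(y))$ for all $m\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:bregman}, $\sum_la_l\omega(u_l)+\sum_{j<n}\omega(\lambda_ju_j')\le CJ(y)$. Since $\sum_la_l=n$,
\[
 u_i=\frac1n\sum_{l=1}^na_lu_l+\sum_{j<n}\gamma_j\lambda_ju_j',\qquad
 \gamma_j:=\begin{cases}(n-\sigma_j)/(n\lambda_j)&:\,j\ge i,\\-\sigma_j/(n\lambda_j)&:\,j<i.\end{cases}
\]
Lemma~\ref{lem:lambda} gives $|\gamma_j|\le C/\sigma_j\le C/\max\{\sigma_i,j\}$ for $j\ge i$, and $|\gamma_j|\le C/(n-j)$ for $j<i$. With $\ell:=\min\{\sigma_i,n+1-i\}$, we obtain $|\gamma_j|\le C/\ell$ and $\sum_j\gamma_j^2\le C/\ell$.

We apply the inequality $\xi t\le\omega(t)+\xi^2$, valid for $|\xi|\le1$, to each term. For $|\theta|\le c\ell$ this yields
\[
 \theta u_i\le CJ(y)+\frac{\theta^2}n+\theta^2\sum_{j<n}\gamma_j^2\le CJ(y)+C\frac{\theta^2}\ell.
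\]
Choose $\theta=c'\ell\min\{1,|u_i|\}\operatorname{sgn}u_i$ with a sufficiently small constant $c'$.
\end{proof}

\subsection{An exchange inequality}

For $x,y\in\Omega_n$ and $\delta\ge0$, let $[x\to y]_\delta$ be the vector whose $i$th coordinate is the point of $[e^{-\delta}x_i,e^\delta x_i]$ closest to $y_i$. Inequalities of the following type are familiar from nonlinear Dirichlet forms \cite{CG2003} and from discrete convex analysis \cite{Murota2003}.

\begin{lemma}[Exchange]\label{lem:exchange}
Both $[x\to y]_\delta$ and $[y\to x]_\delta$ belong to $\Omega_n$, and
\[
 J([x\to y]_\delta)+J([y\to x]_\delta)\le J(x)+J(y).
\]
\end{lemma}

\begin{proof}
In the coordinates $z_i=\log y_i$, the function $H$ is a sum of convex functions of single coordinates. Moreover,
\[
 -S=-\sum_iz_i+\sum_{j<n}\phi(z_j-z_{j+1}),\qquad\phi(t):=-\log(1-e^{-t}),
\]
and $\phi$ is convex on $(0,\infty)$. Let $\theta_i$ be the truncation of $\log(y_i/x_i)$ to $[-\delta,\delta]$. The two new vectors have logarithmic coordinates $\log x_i+\theta_i$ and $\log y_i-\theta_i$. These lie between $\log x_i$ and $\log y_i$ and have the same sum. Truncation is nondecreasing and $1$-Lipschitz, so the same is true of the differences of consecutive logarithmic coordinates. These differences are therefore positive, and convexity gives the inequality term by term.
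\end{proof}

\section{Restricted volumes and the method of types}\label{sec:types}

For $m\in\N$, $0<\eta\le1$ and $t\ge0$, put
\[
 \err(t)=\err_{m,\eta}(t):=\eta m+\eta^{-1}\sqrt t+\eta^{-3}.
\]
We use repeatedly that $\eta^{-1}\sqrt m\le\eta m+\eta^{-3}$.

\subsection{One block of coordinates}

Let $G:\Omega_m\to[0,\infty]$ be lower semicontinuous and coordinatewise nondecreasing. We call $G$ \emph{tame}, with constant $C_0$, if there is $\rho>0$ such that
\begin{equation}\label{eq:tame}
 G\bigl(\rho\cdot(1,\tfrac{m-1}m,\dots,\tfrac1m)\bigr)\le C_0m,\qquad
 \sum_{i=1}^m\log^+\frac{v_i}\rho\le C_0m+\frac{G(v)}3\quad(v\in\Omega_m).
\end{equation}

\begin{lemma}\label{lem:types}
Let $G$ be tame, let $F:=\inf(G-S)$ and $R:=G-S-F$, and let $V$ have density proportional to $e^{-G}$ on $\Omega_m$. For $v\in\Omega_m$ and $t\ge0$,
\begin{gather}
 \Bigl|\log\int_{\Omega_m}e^{-G}-m+F\Bigr|\le C\err(0),\label{eq:partition}\\
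 \PP(d(V,v)\le2\eta)\ge e^{-R(v)-C\err(R(v))},\qquad
 \PP\Bigl(\min_{v':\,d(v',V)\le2\eta}R(v')\ge t\Bigr)\le e^{-t+C\err(t)},\label{eq:block}
\end{gather}
where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
\emph{Coercivity.}
By scaling we may assume $\rho=1$. The first condition in \eqref{eq:tame} gives $F\le m\log m+C_0m$. The function $g(x):=\min\{x^{-1/2},x^{-2}\}$ is decreasing with integral $3$, so $\sum_ig(v_i)(v_i-v_{i+1})\le3$. The arithmetic--geometric mean inequality yields
\[
 S(v)\le m\log(3/m)+2\sum_i\log^+v_i-\tfrac12\sum_i\log^+(1/v_i).
\]
With the second condition in \eqref{eq:tame}, we get $G(v)-S(v)\ge m\log m+\frac12\sum_i|\log v_i|-Cm$. Thus $F$ is finite, $R$ has compact sublevel sets, and
\begin{equation}\label{eq:coercive}
 \sum_i|\log v_i|\le2R(v)+Cm.
\end{equation}

\emph{Types.}
Divide $(0,\infty)$ into the intervals $(e^{(k-1)\eta},e^{k\eta}]$, $k\in\mathbb Z$, and denote their lengths by $l_k$. The type $\tau=(m_k)_k$ of $v$ lists the numbers of coordinates in these intervals. Let $Q_\tau\subseteq\Omega_m$ be the set of vectors of type $\tau$, and put $\|\tau\|:=\sum_k|k|m_k$. By \eqref{eq:coercive},
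\begin{equation}\label{eq:typesize}
 \|\tau\|\le C\eta^{-1}(m+R(v)),\qquad v\in Q_\tau.
\end{equation}
At most $1+2\sqrt{\|\tau\|}$ of the $m_k$ are nonzero. A type is determined by $(m_k)_{k>0}$ and $(m_k)_{k<0}$, that is, by two integer partitions of total size $\|\tau\|$. An integer $N$ has at most $e^{C\sqrt N}$ partitions \cite{HR1918}. Hence at most $e^{C\sqrt N}$ types satisfy $\|\tau\|\le N$.

We have $\vol_m(Q_\tau)=\prod_kl_k^{m_k}/m_k!$. Put $\Sigma_\tau:=\sum_km_k\log(l_k/m_k)$, where here and below only indices with $m_k>0$ occur. Since $(N/e)^N\le N!\le eN(N/e)^N$,
\begin{equation}\label{eq:cell}
 m+\Sigma_\tau-\sum_k\log(em_k)\le\log\vol_m(Q_\tau)\le m+\Sigma_\tau.
\end{equation}

\emph{The lower bound.}
Let $v\in Q_\tau$. Consider the $m_k$ spacings $v_i-v_{i+1}$ for which $v_i$ lies in the $k$th interval. The last one is at most $e^{k\eta}\le2l_k/\eta$, and the others have sum at most $l_k$. Their product is therefore at most $(l_k/m_k)^{m_k}\cdot2em_k/\eta$. So $S(v)\le\Sigma_\tau+\sum_k\log(2em_k/\eta)$. Using \eqref{eq:cell}, \eqref{eq:typesize} and $\log m_k\le\eta m_k+\log(1/\eta)$, we find
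\[
 \log\vol_m(Q_\tau)\ge m+S(v)-2\eta m-\bigl(1+2\sqrt{\|\tau\|}\bigr)\log(2e^2\eta^{-3})\ge m+S(v)-C\err(R(v)).
\]
All points of $e^{-\eta}Q_\tau$ lie coordinatewise between $e^{-2\eta}v$ and $v$. As $G$ is nondecreasing,
\begin{equation}\label{eq:rawlower}
 \int_{\{d(\cdot,v)\le2\eta\}}e^{-G}\ge\exp\{m-F-R(v)-C\err(R(v))\}.
\end{equation}

\emph{The upper bound.}
Let $v^\tau\in e^{-\eta}Q_\tau$ have the coordinates $e^{-\eta}(e^{(k-1)\eta}+jl_k/m_k)$, $1\le j\le m_k$. It lies below every point of $Q_\tau$ and within distance $2\eta$ of it, and $S(v^\tau)\ge\Sigma_\tau-\eta m$. By \eqref{eq:cell},
\[
 \int_{Q_\tau}e^{-G}\le\exp\{m-F-R(v^\tau)+\eta m\}.
\]
Different $\tau$ give vectors $v^\tau$ of different types. By \eqref{eq:typesize}, at most $\exp\{C\sqrt{(m+t)/\eta}\}$ of them satisfy $R(v^\tau)\le t$. We sum over the ranges $t+l\le R(v^\tau)<t+l+1$, $l\ge0$, and use $\sum_le^{-l+C\sqrt{(l+1)/\eta}}\le e^{C'/\eta}$. This gives
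\begin{equation}\label{eq:rawupper}
 \sum_{\tau:\,R(v^\tau)\ge t}\int_{Q_\tau}e^{-G}\le\exp\{m-F-t+C\err(t)\}.
\end{equation}
Taking $R(v)=0$ in \eqref{eq:rawlower} and $t=0$ in \eqref{eq:rawupper} proves \eqref{eq:partition}. Dividing both estimates by $\int e^{-G}$ proves \eqref{eq:block}.
\end{proof}

\subsection{Conditioning on the core}

Let $m\ge1$ and prescribe values $z$ for the coordinates in the $m$-core. Let $\Omega^z\subseteq\Omega_n$ be the set of vectors taking these values. We consider only those $z$ for which $e^{-H}$ has positive integral over $\Omega^z$, which is almost surely the case for the core of $Y$. Write $\PP_z$ for the conditional law of $Y$ and put
\[
 J_z:=J-\min_{\Omega^z}J.
\]
The function $\delta_m$ is constant on $\Omega^z$, and we denote its value by $\delta_m(z)$. If $2m\ge n$, then the core is empty, $\Omega^z=\Omega_n$ and $J_z=J$.

\begin{proposition}\label{prop:conditional}
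Suppose that $\delta_m(z)\le1$. For $y\in\Omega^z$, $t\ge0$ and $0<\eta\le1$,
\begin{align}
 \PP_z(d(Y,y)\le\eta)&\ge e^{-J_z(y)-C\err(J_z(y))},\label{eq:condlower}\\
 \PP_z\bigl(\min\{J_z(y'):y'\in\Omega^z,\ d(y',Y)\le\eta\}\ge t\bigr)&\le e^{-t+C\err(t)}.\label{eq:condupper}
\end{align}
\end{proposition}

\begin{proof}
Let first $2m<n$, and put $b:=z_{m+1}$ and $b':=z_{n-m}$. We parametrize $\Omega^z$ by
\[
 v_i:=y_i-b,\qquad v_i':=y_{n-m+i},\qquad1\le i\le m.
\]
Under $\PP_z$ the two blocks are independent, with densities proportional to $e^{-G}$ and $e^{-G'}$ on $\Omega_m$. We check that $G$ and $G'$ are tame with constants independent of $n$, $m$ and $z$.

\emph{The upper block.}
For $p<\infty$ we have $G(v)=\sum_{i\le m}w_if(v_i)$, where $f(x):=((b+x)^p-b^p)/p$. For $t\ge1$ we have $f(tx)\ge t^{\min\{p,1\}}f(x)$. If $p\ge1$, this follows from convexity. If $p<1$, it follows from $pf(tx)=t^p((b/t+x)^p-(b/t)^p)$ and concavity. Choose $\rho$ with $W_mf(\rho)=m$, which gives the first condition in \eqref{eq:tame}. From $G(v)\ge W_if(v_i)$ and \eqref{eq:doubling},
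\[
 \min\{p,1\}\log^+(v_i/\rho)\le\kappa\log(m/i)+\log^+(G(v)/m).
\]
Summing over $i$ gives the second condition.

For $p=\infty$, the function $G$ vanishes if $v_i\le b_i-b$ for all $i$ and is infinite otherwise. Here $b\le b_{m+1}$, and we take $\rho:=b_{m+1}-b+m(b_m-b_{m+1})>0$. Since $(b_i)$ is convex and $b_i-b_{i+1}\le C(m/i)^{1+1/q}(b_m-b_{m+1})$,
\[
 \frac{m+1-i}m\,\rho\le b_i-b\le b_{m+1}-b+m(b_i-b_{i+1})\le C(m/i)^{1+1/q}\rho.
\]
Both conditions follow.

\emph{The lower block.}
We have $G'(v')=\infty$ if $v_1'>b'$. For $p<\infty$ take $\rho:=b'$, so that the second condition is trivial. The first follows from $b'\le e\bar y_{n-m}$ and \eqref{eq:doubling}, because
\[
 (b')^p(W_n-W_{n-m})\le C\frac mn\,\bar y_{n-m}^pW_{n-m}\le C\frac mn\,\sigma_{n-m}\le Cm.
\]
For $p=\infty$ take $\rho:=\min\{b',b_n\}$. As $b'\le b_{n-m}\le2^{1/q}b_n$, we have $b'\le2^{1/q}\rho$, and both conditions hold.

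\emph{Combining the blocks.}
Let $R,R'$ be the functions of Lemma~\ref{lem:types} for $G,G'$. The only variable spacing not accounted for is $b'-v_1'$. Thus
\[
 J_z(y)=R(v)+R'(v')+\chi(v')-\chi_0,\qquad
 \chi(v'):=-\log(1-v_1'/b')\ge0,\quad\chi_0:=\inf(R'+\chi).
\]
Monotonicity of $G'$ gives
\begin{equation}\label{eq:extragap}
 (R'+\chi)(e^{-\eta}v')\le R'(v')+\eta m+\log(2/\eta)\le R'(v')+\err(0)
\end{equation}
whenever $R'(v')<\infty$. Hence $0\le\chi_0\le\err(0)$ and $R(v)+R'(v')\le J_z(y)+\err(0)$. Two points of $\Omega^z$ are within distance $2\eta$ if both of their blocks are. Since $\err(t+\err(0))\le C\err(t)$, multiplying the two lower bounds in \eqref{eq:block} proves \eqref{eq:condlower} with radius $2\eta$.

Let $R_1,R_2$ be the minima of $R,R'$ over the balls of radius $2\eta$ around the two blocks of $Y$. By \eqref{eq:extragap}, the event in \eqref{eq:condupper} with radius $3\eta$ implies $R_1+R_2\ge t-\err(0)$. For $t'\ge0$, independence and \eqref{eq:block} give
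\[
 \PP_z(R_1+R_2\ge t')\le\sum_{l=0}^{\lfloor t'\rfloor}\PP_z(R_1\ge l)\,\PP_z(R_2\ge t'-l-1)\le(t'+1)e^{1-t'+C\err(t')}.
\]
This proves \eqref{eq:condupper} with radius $3\eta$. Replacing $\eta$ by $\eta/3$ changes only the constants.

If $2m\ge n$, then $H$ is tame on $\Omega_n$, by the argument for the upper block with $n$ coordinates and $b=0$. In this case Lemma~\ref{lem:types} applies directly.
\end{proof}

The function that vanishes on $B\cap\Omega_n$ and is infinite elsewhere is tame as well. For $p=\infty$ it equals $H$. For $p<\infty$, take $\rho^p=n/W_n$ and note that $v_i^p\le n/W_i\le\rho^p(n/i)^\kappa$ on $B\cap\Omega_n$. So \eqref{eq:partition} with $\eta=n^{-1/4}$ gives
\begin{equation}\label{eq:volume}
 \log\vol_n(B\cap\Omega_n)=n+\max_{B\cap\Omega_n}S+O(n^{3/4}).
\end{equation}
This relation is invariant under dilations of $B$.

\section{Localization and the dimension-free bounds}\label{sec:localization}

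If $y\in\Omega^z$ and $\delta\ge\delta_m(z)$, then $[\bar y\to y]_\delta\in\Omega^z$. Lemma~\ref{lem:exchange} and $J(\bar y)=0$ therefore give
\begin{equation}\label{eq:fibre}
 J_z(y)\ge J([y\to\bar y]_\delta),\qquad\delta\ge\delta_m(z).
\end{equation}

\subsection{Concentration of the core}

\begin{lemma}\label{lem:core}
For $0<\delta\le1$ and $m\ge1$, we have $\PP(\delta_m(Y)>\delta)\le C_\delta e^{-c\delta^2m}$.
\end{lemma}

\begin{proof}
We may assume that $m$ is large in terms of $\delta$. Put $\theta_l:=l^{-1/16}$. Suppose that $\delta_m(Y)>\delta$. Since $\theta_m\le\delta$ and $\delta_l(Y)=0$ for $2l\ge n$, there is $l\in\{m,2m,4m,\dots\}$ such that
\begin{equation}\label{eq:lastscale}
 \delta_m(Y)>\delta,\qquad\delta_l(Y)>\theta_l,\qquad\delta_{2l}(Y)\le\theta_{2l}.
\end{equation}
Fix $l$, condition on the values $z$ of $Y$ in the $2l$-core, and take $\eta:=l^{-1/4}$. Suppose that \eqref{eq:lastscale} holds and that $y\in\Omega^z$ satisfies $d(y,Y)\le\eta$. Then $x:=[y\to\bar y]_{\theta_{2l}}$ has $\delta_m(x)\ge\delta/2$ and $\delta_l(x)\ge\theta_l-\theta_{2l}-\eta\ge c\theta_l$. By \eqref{eq:fibre} and Lemma~\ref{lem:rigidity},
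\[
 J_z(y)\ge t_l:=c(\delta^2m+l^{7/8}).
\]
As $\err_{2l,\eta}(t_l)\le Cl^{3/4}$, estimate \eqref{eq:condupper} bounds the probability of \eqref{eq:lastscale} by $e^{-t_l/2}$. Summing over $l$ completes the proof.
\end{proof}

\subsection{The bounds for the unconstrained measure}

\begin{proposition}\label{prop:gibbs}
For $0<\eps\le1$, $t\ge0$ and $x\in\Omega_n$,
\begin{align}
 \PP\Bigl(\min_{y:\,d(y,Y)\le2\eps}J(y)\ge t\Bigr)&\le e^{-t+C_\eps\sqrt{1+t}},\label{eq:gibbsupper}\\
 \PP(d(Y,x)\le2\eps)&\ge e^{-J(x)-C_\eps\sqrt{1+J(x)}}.\label{eq:gibbslower}
\end{align}
\end{proposition}

\begin{proof}
The mesh $\eta\le\eps/4$ will be chosen in terms of $\eps$. The constants $c_\eps\in(0,1]$ below do not depend on $\eta$.

\emph{The upper bound.}
Let $t>0$, and denote the minimum in \eqref{eq:gibbsupper} by $Z$. Let $M$ be the least $m\ge0$ with $\delta_m(Y)\le\eps$. If $M=0$, then $Z=0$. So fix $m\ge1$ and condition on the values $z$ of $Y$ in the $m$-core. Suppose that $M=m$ and $Z\ge t$, and let $y\in\Omega^z$ satisfy $d(y,Y)\le\eta$. The point $[y\to\bar y]_\eps$ is within $2\eps$ of $Y$, so \eqref{eq:fibre} gives $J_z(y)\ge t$.

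If $\delta_m(z)\le\eps/2$, we get more. Put $y':=[y\to\bar y]_{\eps/2}$. By \eqref{eq:fibre} and Lemma~\ref{lem:exchange},
\[
 J_z(y)\ge J(y')\ge J([y'\to\bar y]_{\eps/2})+J([\bar y\to y']_{\eps/2})\ge t+c_\eps m.
\]
Indeed, $[y'\to\bar y]_{\eps/2}$ is within $2\eps$ of $Y$. Moreover, $\delta_{m-1}(Y)>\eps$ implies $\delta_{m-1}([\bar y\to y']_{\eps/2})\ge\eps/4$, so Lemma~\ref{lem:rigidity} applies to the second term.

The remaining case $\eps/2<\delta_m(z)\le\eps$ has probability at most $C_\eps e^{-c_\eps m}$ by Lemma~\ref{lem:core}. We apply \eqref{eq:condupper} in both cases and use $\err(t+m)\le2\err(t)$. This gives
\[
 \PP(M=m,\ Z\ge t)\le C_\eps\exp\bigl\{-t-c_\eps m+C(\eta m+\eta^{-1}\sqrt t+\eta^{-3})\bigr\}.
\]
Choose $\eta$ with $C\eta\le c_\eps/2$ and sum over $m$ to obtain \eqref{eq:gibbsupper}.

\emph{The lower bound.}
Let $J(x)<\infty$. By Lemma~\ref{lem:core}, there is $m_0=m_0(\eps)\ge1$ such that $\PP(\delta_m(Y)\le\eps/2)\ge1/2$ for all $m\ge m_0$. Let $m$ be the least integer with $m\ge m_0$ and $\delta_m(x)\le\eps/2$. Condition on values $z$ in the $m$-core with $\delta_m(z)\le\eps/2$.

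Let $\hat y$ minimize $J$ on $\Omega^z$. By Lemma~\ref{lem:exchange}, $[\bar y\to\hat y]_{\eps/2}$ is a minimizer too, so we may assume $d(\hat y,\bar y)\le\eps/2$. Put
\[
 y:=[x\to\hat y]_\eps,\qquad y':=[\hat y\to x]_\eps.
\]
On the core we have $|\log(x_i/\hat y_i)|\le\eps$, and hence $y\in\Omega^z$. Lemma~\ref{lem:exchange} gives
\[
 J_z(y)=J(y)-J(\hat y)\le J(x)-J(y').
\]
If $m>m_0$, some $i$ in the $(m-1)$-core satisfies $|\log(x_i/\bar y_i)|>\eps/2$. The coordinate $y_i'$ equals $x_i$ or $e^{\pm\eps}\hat y_i$, so $|\log(y_i'/\bar y_i)|\ge\eps/2$ in either case. By Lemma~\ref{lem:rigidity},
\[
 J_z(y)\le J(x)-c_\eps(m-m_0),
\]
and this also holds for $m=m_0$. Since $d(x,y)\le\eps$, we can integrate \eqref{eq:condlower} over $z$ to get
\[
 \PP(d(Y,x)\le2\eps)\ge\tfrac12\exp\bigl\{-J(x)+c_\eps(m-m_0)-C\bigl(\eta m+\eta^{-1}\sqrt{J(x)}+\eta^{-3}\bigr)\bigr\}.
\]
Choosing $\eta$ with $C\eta\le c_\eps$ proves \eqref{eq:gibbslower}.
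\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove \eqref{eq:main} with $\eps$ replaced by fixed multiples of $\eps$. For $p=\infty$ this is immediate from Proposition~\ref{prop:gibbs}. Let $p<\infty$. As in \cite{RR1991,SZ1990}, polar integration with respect to $|\cdot|$ allows us to write $X^*=U^{1/n}Y/|Y|$, where $U$ is uniform on $(0,1)$ and independent of $Y$. Note that $d(y/|y|,y'/|y'|)\le2d(y,y')$.

Let $y$ attain the minimum $Z$ in \eqref{eq:gibbsupper}. The point $x:=U^{1/n}y/|y|$ is within $4\eps$ of $X^*$, and $I_n(x)\le Z-\log U$ by \eqref{eq:polar}. The variable $-\log U$ is standard exponential and independent of $Z$. If $t:=I_n(A^{+4\eps})$ is finite, it follows that
\[
 \PP(X^*\in A)\le\PP(Z-\log U\ge t)\le(1+t)e^{-t+C_\eps\sqrt{1+t}}.
\]
If $t=\infty$, then $A\cap B=\varnothing$. This proves the upper bound.

Now let $x\in B\cap\Omega_n$. If $d(Y,x/|x|)\le2\eps$ and $e^{-\eps}|x|\le U^{1/n}\le|x|$, then $d(X^*,x)\le5\eps$. The condition on $U$ has probability at least $(1-e^{-\eps})|x|^n$. By \eqref{eq:gibbslower} and \eqref{eq:polar},
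\[
 \PP(d(X^*,x)\le5\eps)\ge e^{-I_n(x)-C_\eps\sqrt{1+I_n(x)}}.
\]
Taking the supremum over $x\in A^{-5\eps}$ proves the lower bound.
\end{proof}

\section{Optimality}\label{sec:optimal}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}(i)]
Let $B=B_{q,p}^n$ and $S^*:=\max_{B\cap\Omega_n}S$. Then $S^*\le0$. Choose $\rho=\rho(p,q)>0$ such that $x:=(\rho2^{-i})_{i\le n}\in B$ for every $n$. Let $A_1$ be the closed $d$-ball of radius $\eps$ around $x$. Then $I_n(A_1^{-\eps})\le I_n(x)=O(n^2)$. Since $4\sinh\eps\le1$,
\[
 \vol_n(A_1)\le\prod_i(2x_i\sinh\eps)\le\prod_i(x_i/2)\le e^{S(x)}.
\]
By \eqref{eq:volume}, $\log\PP(X^*\in A_1)\le-I_n(x)-n+o(n)$.

For $\xi\in[0,30)^n$, the vector with coordinates $y_i=\rho e^{-30i-\xi_i}$ lies in $B\cap\Omega_n$. For some integer $k$, the set of $\xi$ with $k\le\sum_i\xi_i<k+1$ has volume at least $30^{n-1}/n$. Let $A_2$ be its image. On $A_2$, the sum $\sum_i\log y_i$ lies in an interval $(\Gamma-1,\Gamma]$. Hence $\vol_n(A_2)\ge e^{\Gamma-1}30^{n-1}/n$, whereas $S\le\Gamma+\eps n$ on $A_2^{+\eps}$. By \eqref{eq:volume},
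\[
 \log\PP(X^*\in A_2)\ge-I_n(A_2^{+\eps})+(\log30-1-\eps-o(1))n.
\]
Taking all $\xi_i$ equal to $k/n$ shows that $I_n(A_2^{+\eps})=O(n^2)$.
\end{proof}

For part (ii), we add constraints to a Lorentz ball that keep the entropy maximizer admissible but exclude its typical fluctuations, unless the largest coordinate is atypically small.

\begin{proof}[Proof of Proposition~\ref{prop:optimal}(ii)]
\emph{The body.}
Put $W_j:=2j-j^2/(2n)$ and $w_j:=W_j-W_{j-1}$, so that $1<w_j<2$ and $w_j-w_{j+1}=1/n$. Let $B:=\{\sum_iw_ix_i^*\le n\}$. As in \cite{KPS2025}, the coordinates $\xi_j:=W_j(x_j-x_{j+1})$ turn $B\cap\Omega_n$ into the simplex $\{\xi_j>0,\ \sum_j\xi_j\le n\}$. The maximizer $\bar x$ of $S$ corresponds to $\xi=(1,\dots,1)$, and $\bar x_1=\sum_j1/W_j\le\log n$ for large $n$.

Let $k:=\lfloor n^{1/8}\rfloor$ and $\ell:=\lfloor n/(2k)\rfloor$. Fix a nonzero smooth function $g$ supported in $[0,1]$ with $g(1-t)=-g(t)$. Define
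\[
 G_l(x):=\sum_{j=1}^ng(j/\ell-l)\,\xi_j\quad(1\le l\le k),\qquad
 \beta^2:=\sum_jg(j/\ell)^2\asymp\ell.
\]
Then $G_l(\bar x)=0$. The coefficients of $G_l$ as a linear form in $x$ are the increments of $j\mapsto W_jg(j/\ell-l)$. They are $O(k)$, and consecutive ones differ by $O(k^2/n)$. So for $\delta:=c/k^2$ with $c$ small, the forms $\sum_iw_ix_i\pm\delta G_l(x)$ have positive decreasing coefficients. Consequently,
\[
 B':=\Bigl\{x\in B:\sum_iw_ix_i^*+\delta\max_{l}|G_l(x^*)|+\frac{120\,\delta\beta}{\log n}(x_1^*-\bar x_1)\le n\Bigr\}
\]
is a $1$-symmetric convex body. It contains $\bar x$, which is thus also the maximizer for $B'$.

\emph{The volume of $B'$.}
A uniform point of $B\cap\Omega_n$ is given by $\xi_j=nE_j/(E_1+\dots+E_{n+1})$ with independent standard exponential variables $E_j$. Outside an event of probability $O(e^{-c\sqrt n})$, the normalizing factor is $1+O(n^{-1/4})$. The $2k$ events
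\[
 \{E_j\le1/2\}\quad(j\le k),\qquad
 \Bigl\{\Bigl|\sum_jg(j/\ell-l)E_j\Bigr|\le2\beta\Bigr\}\quad(l\le k)
\]
are independent. By Chebyshev's inequality, their intersection has probability at least $0.29^k$. The exponential Markov inequality with parameter $k/2$ shows that $\sum_{j>k}(E_j-1)/W_j\le\sqrt{\log n}$ outside an event of probability $\exp(k-\frac k2\sqrt{\log n})$. We also have $\frac12\sum_{j\le k}1/W_j\ge\frac1{32}\log n$. So with probability at least $4^{-k}$, we have $x_1\le\bar x_1-\frac1{40}\log n$ and $\max_l|G_l(x)|\le3\beta$. Such points lie in $B'$, and hence $\vol_n(B')\ge4^{-k}\vol_n(B)$.

\emph{The neighbourhood of $\bar x$.}
Let $\eps=10^{-4}$. If $x\in B'\cap\Omega_n$ and $d(x,\bar x)\le\eps$, then
\[
 \max_l|G_l(x)|\le\delta^{-1}\Bigl(n-\sum_j\xi_j\Bigr)+120\eps\beta.
\]
For a uniform point of $B\cap\Omega_n$, the event $n-\sum_j\xi_j\ge3k$ has probability at most $e^{-3k}\le20^{-k}$. Moreover, $3k/\delta=O(n^{3/8})=o(\beta)$. Outside this event and the exceptional event for the normalization, the display forces $|\sum_jg(j/\ell-l)E_j|\le125\eps\beta$ for all $l$. These $k$ sums are independent and log-concave with variance $\beta^2$, so their densities are bounded by $1/\beta$. The last condition therefore has probability at most $(250\eps)^k\le20^{-k}$. Altogether, the proportion of $B'$ on which $d(x^*,\bar x)\le\eps$ is at most $3\cdot20^{-k}4^k\le\exp(-n^{1/8})$.
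\end{proof}

\section{Large deviations at speed \texorpdfstring{$n$}{n}}\label{sec:ldp}

From now on $q<\infty$. For $x\in\Omega_n$, let $T_{\le k}(x)$ and $T_{>k}(x)$ be the $\ell_s$-(quasi)norms of $(i^{1/r-1/s}x_i)_i$ over $i\le k$ and over $i>k$. Thus $\|x\|_{r,s}=T_{\le k}(x)\oplus T_{>k}(x)$. We use the elementary bounds
\begin{equation}\label{eq:basic}
 x_i\le Ci^{-1/q}\|x\|_{q,p},\qquad T_{\le k}(x)\le N_k\|(x_1,\dots,x_k)\|_{q,p}.
\end{equation}
The first shows that $N_\infty<\infty$ if $r>q$. The same holds for $r=q$ and $s\ge p$, by the inclusion $\ell_{q,p}\subseteq\ell_{q,s}$; see \cite{DV2020}. H\"older's inequality, with equality at $x_i=i^{-1/q}$, gives
\begin{equation}\label{eq:logN}
 N_n=\Bigl(\sum_{i\le n}\frac1i\Bigr)^{1/s-1/p}\qquad\text{if }r=q,\ s<p.
\end{equation}

For a suitable $C$, the weakly compact set $\mathcal C:=\{\mu:f_\mu(u)\le Cu^{-1/q}\text{ for all }u\}$ contains $K$. It also contains $L_x$ and $\widetilde L_x$ for $x\in D_n\cap\Omega_n$. On $\mathcal C$, the entropy $h(\mu)$ equals the continuous functional $2\int\log(1+x)\,\mu(\mathrm dx)$ minus the relative entropy of $\mu$ with respect to $(1+x)^{-2}\dd x$. Hence $h$ is upper semicontinuous and bounded above on $\mathcal C$. This is the argument of \cite[Section~2]{MP2026} with a heavier reference measure. Since $K$ contains uniform laws on short intervals, $h^*$ is finite.

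Put $h_n(x):=S(x)/n+\log n$ and $\pi_n(x):=(L_x,n^{-1/r}\|x\|_{r,s})$. If $p=\infty$, we omit the second component and read $\mathcal K$ as $K$.

\begin{lemma}\label{lem:gamma}
\leavevmode
\begin{enumerate}
\item If $x^n\in D_n\cap\Omega_n$ and $\pi_n(x^n)\to(\mu,t)$ along a subsequence, then $(\mu,t)\in\mathcal K$ and $\limsup h_n(x^n)\le h(\mu)$ along that subsequence.
\item If $(\mu,t)\in\mathcal K$ and $h(\mu)>-\infty$, there are $x^n\in D_n\cap\Omega_n$ with $\pi_n(x^n)\to(\mu,t)$ and $h_n(x^n)\to h(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L_{x^n}\weak\mu$, the monotone functions $u\mapsto x^n_{\lceil nu\rceil}$ converge to $f_\mu$ at its continuity points. Hence
\begin{equation}\label{eq:bulk}
 \lim_{\delta\downarrow0}\liminf_{n\to\infty}n^{-1/r}T_{>\delta n}(x^n)
 =\lim_{\delta\downarrow0}\limsup_{n\to\infty}n^{-1/r}T_{>\delta n}(x^n)=\|\mu\|_{r,s}.
\end{equation}
For $s<\infty$ this follows from bounded convergence on $[\delta,1]$, and for $s=\infty$ from monotonicity. It applies in particular to the pair $(q,p)$.

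(i) We also have $\widetilde L_{x^n}\weak\mu$, and $h_n(x^n)=h(\widetilde L_{x^n})$. So upper semicontinuity gives the entropy bound. By \eqref{eq:bulk}, $\mu\in K$ and $t\ge\|\mu\|_{r,s}$. If $r<q$, then \eqref{eq:basic} gives $n^{-1/r}T_{\le\delta n}(x^n)\le C\delta^{1/r-1/q}$. If $r=q$ and $s\ge p$, then \eqref{eq:basic}, together with \eqref{eq:bulk} for $(q,p)$, gives
\[
 \lim_{\delta\downarrow0}\limsup_{n\to\infty}n^{-1/q}T_{\le\delta n}(x^n)\le N_\infty(1-\|\mu\|_{q,p}^p)^{1/p}.
\]
In both cases $t\le t^+(\mu)$.

(ii) It suffices to find $x^n\in\Omega_n$ with $\pi_n(x^n)\to(\mu,t)$, $\liminf h_n(x^n)\ge h(\mu)$ and $\limsup n^{-1/q}\|x^n\|_{q,p}\le1$. We can then dilate by factors tending to one and use (i).

Let $g$ be the density of $\mu$ and put $x_i^n:=f_\mu(i/(n+1))$. Then $L_{x^n}\weak\mu$, and each interval $[x^n_{i+1},x^n_i]$ has $\mu$-measure $1/(n+1)$. Jensen's inequality on these intervals gives
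\[
 \frac{S(x^n)+n\log(n+1)}{n+1}\ge-\int_0^{x_1^n}g\log g\dd x\longrightarrow h(\mu).
\]
For $s<\infty$, monotonicity of $f_\mu$ yields $n^{-s/r}T_{\le\delta n}(x^n)^s\le C\int_0^\delta u^{s/r-1}f_\mu(u)^s\dd u$. For $s=\infty$ we have $\|x^n\|_{r,\infty}\le(n+1)^{1/r}\|\mu\|_{r,\infty}$. By \eqref{eq:bulk}, it follows that $n^{-1/r}\|x^n\|_{r,s}\to\|\mu\|_{r,s}$, and likewise for $(q,p)$. This settles the case $t=\|\mu\|_{r,s}$ and the case $p=\infty$.

By a diagonal argument, it remains to treat $\|\mu\|_{r,s}<t<t^+(\mu)$. The following modifications change finitely many coordinates and do not decrease $S$. If $r>q$, increase $x_1^n$ until $\|x^n\|_{r,s}=tn^{1/r}$. The new coordinate is at most $tn^{1/r}=o(n^{1/q})$, so the limit of $n^{-1/q}\|x^n\|_{q,p}$ is unchanged.

If $r=q$, add $an^{1/q}\xi$ to $x^n$, where $a>0$ and $\xi$ is a finitely supported nonincreasing sequence with $\|\xi\|_{q,p}=1$. We have $x_1^n=o(n^{1/q})$ because $\|\mu\|_{q,p}<\infty$ and $p<\infty$. So the two normalized norms now converge to $(\|\mu\|_{q,p}^p+a^p)^{1/p}$ and to $\|\mu\|_{q,s}\oplus a\|\xi\|_{q,s}$. Choose $a$ such that the second limit is $t$. If $s\ge p$ and $\|\xi\|_{q,s}$ is close to $N_\infty$, the first limit is at most one. If $s<p$, then \eqref{eq:logN} allows $a$ to be arbitrarily small, and a further diagonal argument completes the proof.
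\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Take $B=D_n$ in \eqref{eq:rate}, and let $\bar x^n$ be the maximizer of $S$. Lemma~\ref{lem:gamma} and compactness of $\mathcal C\times[0,\infty]$ show that $h_n(\bar x^n)\to h^*$ and that $h^*$ is attained. The volume limit follows from \eqref{eq:volume} and $\vol_n(D_n)=2^nn!\vol_n(D_n\cap\Omega_n)$.

Let $\mu$ be any maximizer. The vectors $x^n$ from Lemma~\ref{lem:gamma}(ii) satisfy $I_n(x^n)=o(n)$. After a dilation, Lemma~\ref{lem:rigidity} and $J\le I_n$ give $x^n_{\lceil nu\rceil}/\bar x^n_{\lceil nu\rceil}\to1$ for $0<u<1$. Hence $L_{\bar x^n}\weak\mu$. So the maximizer is unique, and
\begin{equation}\label{eq:barlimit}
 L_{\bar x^n}\weak\mu_*.
\end{equation}

Choose $\eps_n\downarrow0$ so slowly that the constant in Theorem~\ref{thm:main} is $o(\sqrt n)$. If $d(x^n,y^n)\le\eps_n$, then $\pi_n(x^n)$ and $\pi_n(y^n)$ have the same limits along every subsequence. For a closed set $F$, compactness and Lemma~\ref{lem:gamma}(i) therefore give
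\[
 \liminf_{n\to\infty}\frac1nI_n\bigl((\pi_n^{-1}F)^{+\eps_n}\bigr)\ge\inf_{(\mu,t)\in F\cap\mathcal K}(h^*-h(\mu)).
\]
For an open set $O$ and $(\mu,t)\in O\cap\mathcal K$ with finite entropy, the vectors from Lemma~\ref{lem:gamma}(ii) eventually lie in $(\pi_n^{-1}O)^{-\eps_n}$. Theorem~\ref{thm:main} now yields both large deviation bounds. Finally, Lemma~\ref{lem:gamma} and a diagonal argument show that the rate function is lower semicontinuous. It is infinite outside a compact set, so it is good.
\end{proof}

\section{Upper tails and intersection volumes}\label{sec:tails}

Let $p,q<\infty$. We return to the normalization of Section~\ref{sec:variational}, so that $B=n^{1/p}B_{q,p}^n$ and $w_i=i^{\alpha-1}$ with $\alpha=p/q$. Note that $\sigma_k=\|(\bar y_1,\dots,\bar y_k)\|_{q,p}^p$.

\subsection{The largest coordinates}

\begin{lemma}\label{lem:top}
Let $0<\gamma<\min\{1,\alpha\}$ and $0<\eta<1$.
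\begin{enumerate}
\item For all $i$, we have $c\,i^\alpha\bar y_i^p\le\sigma_i\le C_\gamma n(i/n)^\gamma$.
\item If $\bar y_1\to\infty$ along a subsequence, then $\bar y_i/\bar y_1\to1$ along it for every fixed $i$.
\item If $x\in B\cap\Omega_n$ and $\sum_{i\le l}w_ix_i^p\ge n\beta$ with $\beta\ge0$, then
$I_n(x)\ge-\frac np\log(1-(1-\eta)\beta)-C_\eta\sigma_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $g_i:=i^\alpha\bar y_i^p$. Then $cg_i\le W_i\bar y_i^p\le\sigma_i\le n$. Let $M=M(\gamma)$ be large. If $i<n$ and $g_i\ge Mi$, then $\lambda_i\ge(cM-1)i$, and hence
\[
 g_{i+1}/g_i=(1+1/i)^\alpha(1+1/\lambda_i)^{-p}\ge(1+1/i)^\gamma.
\]
So $g_i/i^\gamma\le\max\{Mi^{1-\gamma},g_{i+1}/(i+1)^\gamma\}$ for all $i<n$. Downward induction gives $g_i\le Mn(i/n)^\gamma$. Now use $\sigma_i=\sum_{j\le i}g_j/j$.

(ii) We have $\lambda_j=\sigma_j-j\ge\bar y_1^p-j\to\infty$ and $\bar y_j/\bar y_{j+1}=1+1/\lambda_j$.

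(iii) For $\rho>0$, the definition of $J$ and $|x|\le1$ give $J(\rho x)\le I_n(x)+\frac np\psi(\rho^p)$. On the other hand, \eqref{eq:bregman} and $\psi(t)\ge(1-\eta)t-C_\eta$ give $J(\rho x)\ge\frac np(1-\eta)\beta\rho^p-C_\eta\sigma_l$. Choose $\rho^{-p}=1-(1-\eta)\beta$.
\end{proof}

\subsection{The variational problem for the upper tail}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Write $t:=n^{1/p}t_n$, $m:=n^{1/p}m_n=\|\bar y\|_{r,s}$, $\theta:=\theta_n$ and $v:=n\theta^p\to\infty$. We prove that
\begin{equation}\label{eq:goal}
 \Lambda_n(t):=\inf\{I_n(x):\|x\|_{r,s}>t\}\sim-\frac np\log(1-\theta^p).
\end{equation}
For small $\eta$, the levels $e^{\pm\eta}t_n$ satisfy the hypotheses with $\eps/2$, and they change the right-hand side by a factor $1+O(\eta)$. So \eqref{eq:goal} and \eqref{eq:anynorm} imply the theorem.

Passing to subsequences, we may assume that $\theta\to\theta_0\in[0,1)$ and that $\bar y_1$ and $t/m$ converge in $[0,\infty]$. We postpone the case in which $r=s=\infty$ and $t/m$ is bounded. If $r=s=\infty$ and $t/m\to\infty$, we may replace $\theta_n$ by the equivalent sequence $t_n$. Thus, for now,
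\[
 t=m\oplus t',\qquad t':=N_nv^{1/p}\asymp t.
\]

\emph{Negligible terms.}
Fix $\delta>0$. By \eqref{eq:basic} and \eqref{eq:logN}, uniformly in $x\in B\cap\Omega_n$,
\begin{equation}\label{eq:nobulk}
 T_{>\delta n}(x)\le C_\delta n^{1/p+1/r-1/q}=o(n^{1/p}N_n).
\end{equation}
Together with $T_{\le k}(\bar y)\le N_n\sigma_k^{1/p}$ and Lemma~\ref{lem:top}(i), this gives $m=o(n^{1/p}N_n)$. So $m=o(t)$ if $\theta_0>0$. We need two more facts.
\begin{enumerate}[label=(\alph*)]
\item For every $\zeta>0$ there are $k=k_n\le n$ with $(1+\zeta)N_k\ge N_n$ and $\sigma_k=o(v)$.
\item If $\theta_0=0$ and $k=k_n$ satisfies $\sigma_k=O(v)$, then $T_{\le k}(\bar y)=o(t)$.
\end{enumerate}
Let $r>q$, so that $t\asymp v^{1/p}\to\infty$. Then $\bar y_1=o(t)$. This is clear if $\bar y_1$ is bounded, and it holds by our present assumption if $r=s=\infty$. Otherwise, $\|(1,\dots,1)\|_{r,s}$ is unbounded in the dimension, and Lemma~\ref{lem:top}(ii) gives $m/\bar y_1\to\infty$. Now (a) holds with a large fixed $k$. For (b), fix $l$. By \eqref{eq:basic},
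\[
 T_{\le k}(\bar y)\le C_l\bar y_1\oplus Cl^{1/r-1/q}\sigma_k^{1/p},
\]
and we let first $n$ and then $l$ tend to infinity.

Let $r=q$ and $s<p$. Then $m\ge c\|\bar y\|_{q,p}=cn^{1/p}$, so $n/v$ is at most a power of $\log n$. By \eqref{eq:logN} and Lemma~\ref{lem:top}(i), assertion (a) holds for $k=\lceil n^{1-\zeta'}\rceil$ with $\zeta'>0$ small. In (b) we have $k\le\sigma_k=o(n)$, and the same lemma gives $T_{\le k}(\bar y)\le C_\gamma n^{1/p}(k/n)^{\gamma/p}=o(m)$.

\emph{The upper bound in \eqref{eq:goal}.}
Let $\zeta>0$ be small and take $k$ from (a). Let $\xi$ be nonnegative, nonincreasing and supported on the first $k$ coordinates, with $\|\xi\|_{q,p}=1$ and $\|\xi\|_{r,s}=N_k$. Put
\[
 x:=\rho\bar y+(1+\zeta)^2v^{1/p}\xi,\qquad\rho^p:=1-(1+\zeta)^{3p}\theta^p.
\]
Since $\sigma_k=o(v)$, we have $\|x\|_{q,p}^p\le\rho^pn+(1+\zeta)^{2p}v+o(v)\le n$ for large $n$. Next, $T_{\le k}(\bar y)\le N_n\sigma_k^{1/p}=o(t)$. Also $(1-\rho)m=o(t)$, because $\rho\to1$ or $m=o(t)$. Therefore
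\[
 \|x\|_{r,s}\ge(1+\zeta)t'\oplus(m-o(t))_+>t.
\]
Finally, $S(x)\ge S(\rho\bar y)$, so $\Lambda_n(t)\le-n\log\rho$. Let $\zeta\downarrow0$.

\emph{The lower bound in \eqref{eq:goal}.}
It suffices to consider $x$ with $\|x\|_{r,s}>t$ and $J(x)\le I_n(x)=O(v)$. Given $\zeta\in(0,1)$, we find $l$ such that, for large $n$,
\begin{equation}\label{eq:condensate}
 \sigma_l\le\zeta v,\qquad T_{\le l}(x)\ge(1-\zeta)t'.
\end{equation}
By \eqref{eq:basic}, Lemma~\ref{lem:top}(iii) then applies with $\beta=(1-\zeta)^p\theta^p$. Letting $\zeta\downarrow0$ and then $\eta\downarrow0$ gives the lower bound.

If $\theta_0>0$, take $l=\lfloor\delta n\rfloor$ with $\delta$ small, and use Lemma~\ref{lem:top}(i) and \eqref{eq:nobulk}. If $\theta_0=0$, fix a large $M$. Let $l$ and $k$ be the numbers of indices $i$ with $\sigma_i\le\zeta v$ and with $\sigma_i\le Mv$, respectively. Then $l\le k\le Mv=o(n)$. Lemma~\ref{lem:rigidity} gives
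\[
 x_i\le C_\zeta\bar y_i\quad(l<i\le k),\qquad
 x_i\le e^{C'/\sqrt M}\bar y_i\quad(k<i\le n-Mv),
\]
with $C'$ independent of $M$. By (b), the first range contributes $o(t)$ to $T_{>l}(x)$. The second contributes at most $e^{C'/\sqrt M}m$. Since $x$ is decreasing, the remaining $o(n)$ ranks enlarge this contribution only by a factor $1+o(1)$. Hence $T_{>l}(x)\le e^{C'/\sqrt M}m+o(t)$. As $T_{\le l}(x)\oplus T_{>l}(x)>t'\oplus m$ and $t\ge(1+\eps)m$, we obtain \eqref{eq:condensate} for $M$ large.

\emph{The remaining case.}
Let $r=s=\infty$ and let $t/m$ be bounded. Here $m=\bar y_1$ and $v=t^p-m^p\asymp m^p=\sigma_1$. This tends to infinity, and it is $o(n)$ by Lemma~\ref{lem:top}(i). For the upper bound, raise $\bar y_1$ to $(1+\zeta)t$ and dilate the resulting vector back to the boundary of $B$. The dilation factor tends to one, so $\Lambda_n(t)\le((1+\zeta)^pt^p-m^p)/p$ for large $n$.

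For the lower bound, let $x_1>t$ and $J(x)=O(v)$. By Lemma~\ref{lem:top}(ii), $\bar y_i\sim m$ and $\sigma_i\sim W_i\sigma_1$ for fixed $i$, and $W_i$ is unbounded. By Lemma~\ref{lem:rigidity}, we thus have $x_1=O(m)$, and there is a fixed $l$ with $|\log(x_{l+1}/m)|\le\zeta$ for large $n$. Replace $x_i$ by $x_{l+1}+(l+1-i)m^{1-p}$ for $i\le l$, and call the result $x'$. Then $(x_i')^p=x_{l+1}^p+O(1)$ for $i\le l$, and $S(x')\ge S(x)-O(\log v)$. Hence
\[
 0\le J(x')\le J(x)-\frac{t^p-e^{p\zeta}m^p}p+O(\log v).
\]
Letting $\zeta\downarrow0$ in both bounds gives $\Lambda_n(t)\sim v/p$, which is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intersections}]
The maximizer of $S$ on $D_n\cap\Omega_n$ is $\bar x^n=n^{1/q-1/p}\bar y$.

(i) Lemma~\ref{lem:top}(i) gives $\bar x_i^n\le C_\gamma(n/i)^{1/q-\gamma/p}$. By the assumption on $r$, we may choose $\gamma$ with $1/q-\gamma/p<1/r$. Then \eqref{eq:barlimit} and dominated convergence give $m<\infty$ and $m_n\sim mn^{1/r-1/q}$. The volume in question equals $\PP(\|X\|_{r,s}>t_n)$, where $X$ is uniform on $B_{q,p}^n$ and, by Theorem~\ref{thm:ldp}(i),
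\[
 t_n=t\Bigl(\frac{\vol_n(B_{q,p}^n)}{\vol_n(B_{r,s}^n)}\Bigr)^{1/n}\sim\frac t\tau\,mn^{1/r-1/q}.
\]
Thus $\theta_n\sim m((t/\tau)^s-1)^{1/s}n^{1/r-1/q}/N_n$. In both cases $t_n/N_n\to0$ and $n\theta_n^p\to\infty$. Theorem~\ref{thm:tails} and \eqref{eq:logN} give the claim.

(ii) Since $\bar y$ is decreasing, $\sigma_j/W_j\ge\sigma_n/W_n$. By Lemma~\ref{lem:lambda}, it follows that $\lambda_j\ge c\sigma_j\ge cn(j/n)^\alpha$ for $j\le n/2$. As $\alpha<1$,
\[
 0\le\log\bigl(\bar x^n_1/\bar x^n_{\lceil nu\rceil}\bigr)\le\sum_{j<nu}\frac1{\lambda_j}\le Cu^{1-\alpha},\qquad0<u\le\tfrac12.
\]
Together with \eqref{eq:barlimit}, this shows that $r_{p,q}=f_{\mu_*}(0+)$ is finite and that $\bar x_1^n\to r_{p,q}$. Apply Theorem~\ref{thm:tails} with $r=s=\infty$ and $t_n=tn^{-1/q}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CA1983}
R.~C.~H. Cheng and N.~A.~K. Amin.
Estimating parameters in continuous univariate distributions with a shifted origin.
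\emph{Journal of the Royal Statistical Society, Series B}, 45(3):394--403, 1983.

\bibitem{CG2003}
F.~Cipriani and G.~Grillo.
Nonlinear Markov semigroups, nonlinear Dirichlet forms and applications to minimal surfaces.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 562:201--235, 2003.

\bibitem{DZ1998}
A.~Dembo and O.~Zeitouni.
\emph{Large Deviations Techniques and Applications}.
Springer, New York, second edition, 1998.

\bibitem{DV2020}
A.~Dole\v{z}alov\'a and J.~Vyb\'iral.
On the volume of unit balls of finite-dimensional Lorentz spaces.
\emph{Journal of Approximation Theory}, 255:105407, 2020.

\bibitem{FP2024}
L.~Fr\"uhwirth and J.~Prochno.
Sanov-type large deviations and conditional limit theorems for high-dimensional Orlicz balls.
\emph{Journal of Mathematical Analysis and Applications}, 536(1):128169, 2024.

\bibitem{HR1918}
G.~H. Hardy and S.~Ramanujan.
Asymptotic formulae in combinatory analysis.
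\emph{Proceedings of the London Mathematical Society (2)}, 17:75--115, 1918.

\bibitem{KPS2025}
Z.~Kabluchko, J.~Prochno, and M.~Sonnleitner.
A probabilistic approach to Lorentz balls $\ell_{q,1}^n$.
\emph{Journal of Functional Analysis}, 288(1):110682, 2025.

\bibitem{KPT2019}
Z.~Kabluchko, J.~Prochno, and C.~Th\"ale.
High-dimensional limit theorems for random vectors in $\ell_p^n$-balls.
\emph{Communications in Contemporary Mathematics}, 21(1):1750092, 2019.

\bibitem{KPT2020}
Z.~Kabluchko, J.~Prochno, and C.~Th\"ale.
Sanov-type large deviations in Schatten classes.
\emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 56(2):928--953, 2020.

\bibitem{KR2018}
S.~S. Kim and K.~Ramanan.
A conditional limit theorem for high-dimensional $\ell^p$-spheres.
\emph{Journal of Applied Probability}, 55(4):1060--1077, 2018.

\bibitem{MP2026}
S.~Matzberger and J.~Prochno.
Large deviations and the asymptotic geometry of Lorentz balls.
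Preprint, arXiv:2611.20761, 2026.

\bibitem{Murota2003}
K.~Murota.
\emph{Discrete Convex Analysis}.
SIAM, Philadelphia, 2003.

\bibitem{RR1991}
S.~T. Rachev and L.~R\"uschendorf.
Approximate independence of distributions on spheres and their stability properties.
\emph{The Annals of Probability}, 19(3):1311--1337, 1991.

\bibitem{Ranneby1984}
B.~Ranneby.
The maximum spacing method. An estimation method related to the maximum likelihood method.
\emph{Scandinavian Journal of Statistics}, 11(2):93--112, 1984.

\bibitem{SS1991}
G.~Schechtman and M.~Schmuckenschl\"ager.
Another remark on the volume of the intersection of two $L_p^n$ balls.
In \emph{Geometric Aspects of Functional Analysis (1989--90)}, volume 1469 of \emph{Lecture Notes in Mathematics}, pages 174--178. Springer, Berlin, 1991.

\bibitem{SZ1990}
G.~Schechtman and J.~Zinn.
On the volume of the intersection of two $L_p^n$ balls.
\emph{Proceedings of the American Mathematical Society}, 110(1):217--224, 1990.

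\bibitem{WWW2010}
R.~Wang, X.~Wang, and L.~Wu.
Sanov's theorem in the Wasserstein distance: a necessary and sufficient condition.
\emph{Statistics \& Probability Letters}, 80(5--6):505--512, 2010.

\end{thebibliography}

\end{document}
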